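\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\SAut}{\operatorname{SAut}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fc}{\mathfrak c}
\newcommand{\bA}{\mathbf A}

\begin{document}

\begin{center}
{\Large\bfseries\textsc{On infinitely transitive groups\\[2mm]
generated by two unipotent flows}}
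\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{8mm}
\hrule
\vspace{4mm}

{\small
\noindent{\bf Abstract:}
Let $X$ be an affine variety of dimension at least $2$ in characteristic $0$, on which the group $\SAut(X)$ generated by the additive one-parameter subgroups has an open orbit.
Arzhantsev, Kuyumzhiyan and Zaidenberg conjectured that finitely many of these subgroups already generate a group acting infinitely transitively on an open orbit.
We prove the conjecture with two subgroups, which can be prescribed up to conjugacy.
The group they generate even interpolates $\SAut(X)$ on all finite subschemes of its open orbit.
The proof carries a Frattini argument over from complete Kac--Moody groups to formal vector fields.

\vspace{2mm}
\noindent{\bf AMS classification (2020):} 14R20, 14L30, 17B66, 20B22.
}

\vspace{4mm}
\hrule

\tableofcontents

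\section*{Introduction}

This paper applies an argument from the theory of complete Kac--Moody groups to automorphisms of affine varieties.
Let $X$ be an affine variety of dimension $n\geqslant 2$ over an algebraically closed field of characteristic $0$.
Let $\SAut(X)$ be the group generated by the {\it additive subgroups} of ${\rm Aut}(X)$, that is, by the non-trivial algebraic actions of $\mathbf G_a$.
The variety is called {\it generically flexible} if $\SAut(X)$ has an open orbit $O$.
By a theorem of Arzhantsev, Flenner, Kaliman, Kutzschebauch and Zaidenberg \cite{AFKKZ}, the action on $O$ is then {\it infinitely transitive}: for every $m$, it is transitive on ordered $m$-tuples of distinct points.

\medskip

The model is the affine space $\bA^n$.
Other examples are the non-degenerate affine toric varieties \cite{AKZ12} and the affine homogeneous spaces of semisimple groups \cite{AFKKZ}.
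To move more and more points, one multiplies a vector field by first integrals of larger and larger degree, so the general proof uses infinitely many additive subgroups.
Arzhantsev, Kuyumzhiyan and Zaidenberg conjectured that this can always be avoided \cite[\S 1]{AKZ19}: every generically flexible $X$ should have finitely many additive subgroups generating a group which is infinitely transitive on its open orbit.

\medskip

We prove this conjecture. In simplified form, the results are as follows.

\medskip

\noindent\emph{\textbf{Theorem 1}} --- \emph{Let $X$ be generically flexible and let $H$ be any additive subgroup.
Then $H$ and a suitable conjugate of $H$ generate a group acting infinitely transitively on an open orbit, whose complement in $O$ has codimension at least $2$.
With $n+1$ conjugates, the orbit can be taken to be $O$.}

\medskip

The full statement is Theorem \ref{th.main}, which also covers jets of all orders.
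The number two is optimal, since the orbits of a single additive subgroup are points or curves.
The conjecture was proved in \cite{AKZ19} for non-degenerate toric varieties which are smooth in codimension $2$, and three subgroups were shown there to suffice for $\bA^n$.
Explicit generators were given by Andrist for $\bA^n$, for ${\rm SL}_2$ and for the quadratic cone \cite{And19,And23}.
Pairs of subgroups acting infinitely transitively on the punctured plane appear in \cite{LPS} and \cite{CT}.
These results rest on computations in coordinates, and we know of no earlier one for an arbitrary generically flexible variety.

\medskip

\noindent\emph{\textbf{Theorem 2}} --- \emph{Let $G$ be generated by additive subgroups and act doubly transitively on an open orbit $\Omega$.
Assume that the Lie algebras of $G$ and of $\SAut(X)$ have the same $2$-jets at one point of $\Omega$.
Then $G$ interpolates $\SAut(X)$ on every finite subscheme of $\Omega$.}

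\medskip

The full statement is Theorem \ref{th.criterion}.
It replaces infinitely many conditions by a condition on two points and on jets of order $2$, and the latter can be reached by general position.

\medskip

The scheme of proof comes from Capdeboscq and R\'emy \cite{CR}, who build on Carbone, Ershov and Ritter \cite{CER} and on work of Rousseau.
They filter a pro-$p$ Sylow subgroup of a complete Kac--Moody group by the height of roots.
Since the graded Lie algebra is generated in degree $1$, successive approximation identifies the Frattini subgroup with the second term of the filtration.
This gives topological finite generation, and then simplicity.
Here the Sylow subgroup is replaced by formal automorphisms tangent to the identity, the height by the order of vanishing, and the simple root groups by quadratic vector fields.
Simplicity of the completion then serves to separate points, by the classical argument of Goursat and Ribet \cite{Rib}.

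\medskip

Two further ingredients are borrowed.
The graded computations are standard facts on Lie algebras of Cartan type \cite{SS}, and the general position lemma is the version of Kleiman's theorem \cite{Kl} found in \cite{AFKKZ}.
We reprove what we need of both.
In differential geometry, generic pairs of smooth vector fields are known to control any given number of points \cite{AS}.
A Baire argument then handles all numbers of points at once; in our algebraic setting, Theorem 2 takes its place.

\medskip

\textbf{Structure of the paper.}
Section 1 introduces additive subgroups, formal vector fields and frames.
Section 2 computes the Frattini quotient of the completed Lie algebra of $\SAut(X)$ at a point.
Section 3 proves that this completion is simple and deduces Theorem 2.
Section 4 constructs the generators.
Sections 2, 3 and 4 each end with some open questions.

\medskip

\textbf{Conventions.}
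The ground field $k$ is algebraically closed of characteristic $0$.
The variety $X$ is irreducible, affine, generically flexible and of dimension $n\geqslant 2$.
We write $\Gamma=\SAut(X)$ and we denote by $O$ its open orbit, which is smooth.
The empty set has dimension $-\infty$.

\section{Flexible varieties and formal vector fields}
\label{s.prelim}

This section is expository. General references are \cite{AFKKZ} and \cite{Fr}.

\subsection{Additive subgroups}
\label{ss.additive}

Let $\Vect(X)$ be the Lie algebra of derivations of $k[X]$.
An additive subgroup $H$ is the flow of a non-zero locally nilpotent derivation $\partial$, which is unique up to a scalar.
The fixed points of $H$ are the zeros of $\partial$, and $H$ acts freely outside of them.
The algebra $\ker\partial$ has transcendence degree $n-1$, and $f\partial$ is locally nilpotent for each $f\in\ker\partial$.

\medskip

Since $k[X]$ is finitely generated, $\ad\partial$ is locally nilpotent on $\Vect(X)$, and $H$ acts on $\Vect(X)$ by the operators $\exp(t\ad\partial)$.
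Hence a subspace is stable under $H$ if and only if it is stable under $\ad\partial$.

Let $G$ be generated by a given family of additive subgroups.
We call {\it Lie algebra of $G$} the Lie algebra $\fg$ generated by the corresponding derivations.
By the previous remark, $\fg$ is the linear span of the $G$-conjugates of these derivations.
For the family of all additive subgroups we obtain the Lie algebra $\fs$ of $\Gamma$, which is spanned by the locally nilpotent derivations.

\medskip

We will use the following result \cite[Theorem 2.2]{AFKKZ}.

\begin{Thm}
\label{th.AFKKZ}
The group $\Gamma$ acts infinitely transitively on $O$.
\end{Thm}

\subsection{Formal vector fields}
\label{ss.formal}

For $x\in O$, let $\fw(x)$ be the Lie algebra of formal vector fields at $x$.
The map $\Vect(X)\to\fw(x)$ is injective.
For $j\geqslant -1$, let $\fw_j(x)$ consist of the fields whose coefficients lie in $\mathfrak m_x^{j+1}$.
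We have $[\fw_i(x),\fw_j(x)]\subseteq\fw_{i+j}(x)$, and $\fw(x)/\fw_0(x)=T_xX$.
The {\it $2$-jet} of a field is its class modulo $\fw_2(x)$.
For a subspace $\fh$ of $\fw(x)$, we put $\fh_j=\fh\cap\fw_j(x)$ and $\gr\fh=\bigoplus_j\gr_j\fh$, where $\gr_j\fh=\fh_j/\fh_{j+1}$.

The filtration makes $\fw(x)$ a linearly compact space, that is, an inverse limit of finite-dimensional spaces.
Closed subspaces and finite products of such spaces are linearly compact.
A continuous linear map between them has closed image, and it is a homeomorphism if it is bijective \cite{Gui}.

\medskip

A choice of coordinates $z_1,\dots,z_n$ identifies $\gr\fw(x)$ with the Lie algebra $W=\bigoplus_{j\geqslant-1}W_j$ of polynomial vector fields, where the coefficients in $W_j$ are homogeneous of degree $j+1$.
We write $D_i=\partial/\partial z_i$ and $E=\sum_i z_iD_i$.
Let $S=\bigoplus_jS_j$ be the subalgebra of divergence-free fields, so that $S_{-1}=W_{-1}$ and $S_0=\mathfrak{sl}_n$.
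By Pieri's rule, the $\mathfrak{sl}_n$-modules $S_j$ are irreducible.
For $j\geqslant0$, so is $W_j/S_j$, which the divergence identifies with the space of forms of degree $j$.

\begin{Lemma}
\label{lem.graded}
The following holds.
\begin{itemize}
\item[{\rm (i)}] For $j\geqslant0$, no non-zero element of $W_j$ commutes with $W_{-1}$.
Moreover $[W_{-1},S_j]=S_{j-1}$ and $[W_{-1},W_j]=W_{j-1}$.
\item[{\rm (ii)}] For $j\geqslant1$, we have $[S_1,S_j]=S_{j+1}$ and $[S_1,W_j]=W_{j+1}$.
\item[{\rm (iii)}] The graded subalgebras of $W$ containing $S$ are $S$, $S\oplus kE$ and $W$.
\end{itemize}
\end{Lemma}

\noindent\emph{\textbf{Proof}}.
(i) The operator $\ad D_i$ differentiates the coefficients.
This gives the first assertion and the last one.
The space $[W_{-1},S_j]$ is then a non-zero submodule of $S_{j-1}$, so it is equal to it.

(ii) The submodule $[S_1,S_j]$ of $S_{j+1}$ is non-zero, since
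$$[z_2^2D_1,\,z_1^{j+1}D_2]=(j+1)z_1^jz_2^2D_2-2z_1^{j+1}z_2D_1.$$
Hence it is $S_{j+1}$.
The field $[z_2^2D_1,\,z_1^jE]$ has divergence $j(n+j)z_1^{j-1}z_2^2\neq0$.
So $[S_1,W_j]$ strictly contains $S_{j+1}$, and it is $W_{j+1}$.

(iii) In such a subalgebra, the component of degree $j$ is $S_j$ or $W_j$.
If it is $W_j$ for some $j\geqslant1$, then (i) and (ii) give the same in all degrees.
\hfill$\Box$

\subsection{Frames and orbits}
\label{ss.frames}

An {\it $r$-frame} is a closed embedding into $O$ of the scheme ${\rm Spec}\,k[z_1,\dots,z_n]/(z_1,\dots,z_n)^{r+1}$.
It amounts to a base point $x$ together with local coordinates at $x$ known up to order $r$; a $0$-frame is just a point.
Let $F_r^{[m]}$ be the variety of $m$-tuples of $r$-frames with pairwise distinct base points.
It is smooth and irreducible.
The group $\Gamma$ acts on it, each additive subgroup acting algebraically.
If $\sigma\in F_r^{[m]}$ has base points $x_1,\dots,x_m$, then
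$$T_\sigma F_r^{[m]}=\bigoplus_{i=1}^m\fw(x_i)/\fw_r(x_i).$$
A vector field on $X$ induces one on $F_r^{[m]}$, whose value at $\sigma$ is its class in this space.

The next lemma is a special case of results in \cite[\S 1]{AFKKZ}.

\begin{Lemma}
\label{lem.orbit}
Let $G$ be generated by additive subgroups, with Lie algebra $\fg$.
\begin{itemize}
\item[{\rm (i)}] Each orbit $G\sigma$ in $F_r^{[m]}$ is locally closed, smooth and irreducible.
Its tangent space at $\sigma$ is the image of $\fg$.
\item[{\rm (ii)}] Let $Y\subseteq F_r^{[m]}$ be locally closed, smooth, irreducible and $G$-stable.
If $\fg$ spans every tangent space of $Y$, then $G$ is transitive on $Y$.
\end{itemize}
\end{Lemma}

\noindent\emph{\textbf{Proof}}.
Consider the sets $H_l\cdots H_1\sigma$, where the $H_i$ belong to the generating family.
They are irreducible and constructible.
Choose one whose closure $Z$ has maximal dimension.
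Then $Z$ is stable under all generators.
The orbit is contained in $Z$ and contains a dense open subset of $Z$.
By homogeneity, it is open in $Z$ and smooth.

The conjugates of the generating derivations are tangent to the orbit.
Conversely, the product map $H_l\times\cdots\times H_1\to Z$ is dominant, hence submersive at some point.
Its partial derivatives there are values of conjugates of the generating derivations.
So $\fg$ spans the tangent space at one point of the orbit, and therefore at all of them.
This proves (i).
In (ii), all orbits are open in the irreducible variety $Y$, so there is only one.
\hfill$\Box$

\section{Frattini quotients of the local Lie algebras}
\label{s.Frattini}

We now complete $\fs$ at a point of $O$, and we show that dense subalgebras of the completion are detected by their $2$-jets.

\medskip

\textbf{Notation.}
{\it For $x\in O$, we denote by $\fl(x)$ the closure of $\fs$ in $\fw(x)$, and by $\fl_j(x)$ the terms of its filtration.
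We drop $x$ from the notation when only one point is involved.}

\subsection{Leading terms}

The argument below is the one used in \cite[\S 4]{AFKKZ} to study tangent representations.

\begin{Lemma}
\label{lem.leading}
For each $x\in O$, the graded algebra $\gr\fl(x)$ contains $S$.
Hence it is equal to $S$, to $S\oplus kE$ or to $W$.
\end{Lemma}

\noindent\emph{\textbf{Proof}}.
Since $\fs$ is $\Gamma$-stable, it is enough to treat one point of $O$.
By Lemma \ref{lem.orbit}, there are locally nilpotent derivations $\partial_1,\dots,\partial_n$ which are linearly independent on a dense open subset of $O$.
Each algebra $\ker\partial_i$ contains $n-1$ algebraically independent functions, and their differentials are independent at a general point.
So we can choose $x$ such that the vectors $\partial_i(x)$ form a basis of $T_xX$ and such that, for each $i$, the differentials at $x$ of the elements of $\ker\partial_i$ fill the annihilator of $\partial_i(x)$.

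Take coordinates at $x$ with $\partial_i(x)=D_i$.
For $a\neq i$, pick $f\in\ker\partial_i$ with $f(x)=0$ and $d_xf=dz_a$.
For each $j\geqslant0$, the derivation $f^{j+1}\partial_i$ belongs to $\fs$ and has leading term $z_a^{j+1}D_i\in S_j$.
The terms obtained for $j=0$ generate $\mathfrak{sl}_n$.
Thus $\gr_j\fl$ is an $\mathfrak{sl}_n$-module which meets $S_j$ non-trivially, so it contains $S_j$.
It also contains $S_{-1}$, because the $\partial_i(x)$ span $T_xX$.
The last assertion follows from Lemma \ref{lem.graded}(iii).
\hfill$\Box$

\subsection{Finite generation}

We begin with the linear form of the approximation lemma of \cite[Lemma 7.1]{CER}, which is also the starting point in \cite{CR}.

\begin{Lemma}
\label{lem.approx}
Let $\fh$ be a subspace of $\fl$ such that $\gr_j\fh=\gr_j\fl$ for all $j\geqslant j_0$.
Then the closure of $\fh$ contains $\fl_{j_0}$.
\end{Lemma}

\noindent\emph{\textbf{Proof}}.
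The assumption says that $\fl_j\subseteq\fh+\fl_{j+1}$ for $j\geqslant j_0$.
By iteration, $\fl_{j_0}\subseteq\fh+\fl_j$ for every $j$.
\hfill$\Box$

\medskip

The subalgebra $\fl_1$ is pro-nilpotent, and it plays the role of the pro-$p$ Sylow subgroup.

\begin{Thm}
\label{th.Frattini}
The following holds.
\begin{itemize}
\item[{\rm (i)}] The closure of $[\fl_1,\fl_1]$ is $\fl_2$.
\item[{\rm (ii)}] Any subalgebra $\fh$ of $\fl$ such that $\fh+\fl_2=\fl$ is dense in $\fl$.
\end{itemize}
In particular, $\fl$ is topologically finitely generated.
\end{Thm}

\noindent\emph{\textbf{Proof}}.
In each of the three cases of Lemma \ref{lem.leading}, Lemma \ref{lem.graded}(ii) gives
\begin{equation}
\label{eq.gen}
\gr_{j+1}\fl=[\gr_1\fl,\gr_j\fl]\qquad(j\geqslant1).
\end{equation}
So the subspace $[\fl_1,\fl_1]$ of $\fl_2$ has the same graded components as $\fl$ in all degrees $\geqslant2$.
Assertion (i) follows from Lemma \ref{lem.approx}.

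In (ii), the assumption gives $\gr_j\fh=\gr_j\fl$ for $j\leqslant1$.
By \eqref{eq.gen} and induction, this holds for all $j$, and Lemma \ref{lem.approx} applies again.
Finally, $\fl/\fl_2$ is finite-dimensional.
\hfill$\Box$

\subsection{Related questions}

As in the Kac--Moody setting, the characteristic matters.
The contraction of the volume form with a bracket of divergence-free fields is an exact form.
In characteristic $p$, the fields $(z_2\cdots z_n)^{p^a-1}D_1$, for $a\geqslant1$, give non-exact forms.
So $S$ is no longer generated in bounded degree, and the above proof breaks down.
We do not know whether the transitivity statement of Theorem 1 survives in characteristic $p$.

\section{Simplicity and interpolation}
\label{s.simple}

In this section we prove that $\fl(x)$ is topologically simple.
We then use simplicity to pass from one or two points to any number of points.

\subsection{Simplicity}

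\begin{Thm}
\label{th.simple}
The only closed ideals of $\fl(x)$ are $0$ and $\fl(x)$.
\end{Thm}

\noindent\emph{\textbf{Proof}}.
Suppose that $\fj$ is a non-zero proper closed ideal of $\fl=\fl(x)$.

\medskip

First step: the ideal has codimension $1$.

\smallskip

\noindent
The space $\gr\fj$ is a non-zero graded ideal of $\gr\fl$.
By Lemma \ref{lem.graded}(i) it meets $W_{-1}$, so it contains $W_{-1}$ by irreducibility.
Therefore it contains $[W_{-1},\gr\fl]$.
If $\gr\fl$ is $S$ or $W$, the latter space is $\gr\fl$, and Lemma \ref{lem.approx} gives $\fj=\fl$, which is excluded.
The only remaining possibility is that $\gr\fl=S\oplus kE$ and $\gr\fj=S$.

By Lemma \ref{lem.approx} we then have $\fl_1\subseteq\fj$.
It follows that $\fj$ is the kernel of a homomorphism of Lie algebras $\chi:\fl\to k$.
It also follows that $\chi$ vanishes on each element of $\fl_0$ whose linear part has trace $0$.

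\medskip

Second step: the character vanishes on $\fs$.

\smallskip

\noindent
If $\partial$ is locally nilpotent and $\xi\in\fs$, then $\exp(t\ad\partial)\xi-\xi$ lies in $[\fs,\fs]$.
So the restriction of $\chi$ to $\fs$ is $\Gamma$-invariant.
As $\Gamma$ is transitive on $O$, we obtain $\chi(\xi)=0$ whenever $\xi\in\fs$ vanishes at some point of $O$, with a linear part of trace $0$ at that point.

Let $\partial$ be locally nilpotent and let $f\in\ker\partial$ be non-constant; such an $f$ exists because $n\geqslant2$.
For $y\in O$, the derivation $(f-f(y))\partial$ belongs to $\fs$ and vanishes at $y$.
The trace of its linear part is $(\partial f)(y)=0$.
Hence
$$\chi(f\partial)=f(y)\chi(\partial)\qquad\text{for all }y\in O.$$
This forces $\chi(\partial)=0$.

\medskip

Conclusion: the closed ideal $\fj$ contains $\fs$, which is dense in $\fl$. This is a contradiction.
\hfill$\Box$

\subsection{Several points}

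\begin{Prop}
\label{prop.points}
Let $\fg$ be a subalgebra of $\fs$ and let $x_1,\dots,x_m$ be distinct points of $O$.
Assume that the following holds.
\begin{itemize}
\item[{\rm (a)}] For each $i$, the algebra $\fg$ is dense in $\fl(x_i)$.
\item[{\rm (b)}] For $i\neq j$, the evaluation map $\fg\to T_{x_i}X\oplus T_{x_j}X$ is onto.
\end{itemize}
Then $\fg$ is dense in $\fl(x_1)\times\cdots\times\fl(x_m)$.
\end{Prop}

\noindent\emph{\textbf{Proof}}.
Let $\fc$ be the closure of $\fg$ in the product.
By (a) and linear compactness, $\fc$ projects onto each factor.

\medskip

First step: the case of two points $x$ and $y$.

\smallskip

\noindent
The set $\{\eta:(0,\eta)\in\fc\}$ is a closed ideal of $\fl(y)$.
If it is non-zero, it is $\fl(y)$ by Theorem \ref{th.simple}, and we are done.
Otherwise $\fc$ is the graph of a continuous surjective homomorphism $\varphi:\fl(x)\to\fl(y)$, which is injective by the same theorem.

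By continuity, there is an integer $N\geqslant0$ such that $\fh=\varphi(\fl_N(x))$ is contained in $\fl_0(y)$.
The space $\fh$ is non-zero, and it is normalized by $\varphi(\fl_0(x))$.
By (b), the algebra $\varphi(\fl_0(x))$ maps onto $T_yX$.
Hence $\gr\fh$ is stable under $\ad W_{-1}$.
But $\gr\fh$ is non-zero and lives in degrees $\geqslant0$, so its lowest component contradicts Lemma \ref{lem.graded}(i).

\medskip

Second step: the general case.

\smallskip

\noindent
Fix $i$. For a set $J$ of indices not containing $i$, let $\fj_J\subseteq\fl(x_i)$ be the set of $i$-th components of those elements of $\fc$ whose components indexed by $J$ vanish.
This is a closed ideal of $\fl(x_i)$, and
$$[\fj_J,\fj_{J'}]\subseteq\fj_{J\cup J'}.$$
By the first step, $\fj_J=\fl(x_i)$ when $J$ has one element.
Since $\fl(x_i)$ is non-abelian and topologically simple, induction gives $\fj_J=\fl(x_i)$ for all $J$.
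Taking for $J$ the complement of $\{i\}$, we see that $\fc$ contains the $i$-th factor.
\hfill$\Box$

\begin{Cor}
\label{cor.s}
Let $x_1,\dots,x_m$ be distinct points of $O$.
\begin{itemize}
\item[{\rm (i)}] The algebra $\fs$ is dense in $\fl(x_1)\times\cdots\times\fl(x_m)$.
\item[{\rm (ii)}] So is the span of the $\Gamma$-conjugates of any non-zero locally nilpotent derivation.
\end{itemize}
\end{Cor}

\noindent\emph{\textbf{Proof}}.
For $\fg=\fs$, condition (a) holds by definition, and (b) follows from Theorem \ref{th.AFKKZ} and Lemma \ref{lem.orbit}(i).
This proves (i).

The span in (ii) is $\Gamma$-stable, hence an ideal of $\fs$.
By (i), its closure is an ideal of the product, and it has a non-zero projection to each factor.
The factors have trivial centre, so bracketing with a factor shows that this closure meets it non-trivially.
We conclude by Theorem \ref{th.simple}.
\hfill$\Box$

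\subsection{A finite criterion}

\begin{Def}
Let $G$ be a subgroup of $\Gamma$ and let $\Omega$ be a non-empty $G$-stable open subset of $O$.
We say that $G$ is {\it dense on $\Omega$} if the following holds.
For every finite subscheme $\Sigma\subset\Omega$ and every $\gamma\in\Gamma$ with $\gamma(\Sigma)\subset\Omega$, there is $u\in G$ such that $u|_\Sigma=\gamma|_\Sigma$.
\end{Def}

By Theorem \ref{th.AFKKZ}, a group which is dense on $\Omega$ acts infinitely transitively on $\Omega$.

\begin{Thm}
\label{th.criterion}
Let $G$ be generated by additive subgroups, with Lie algebra $\fg$, and let $\Omega$ be a non-empty $G$-stable open subset of $O$.
Then $G$ is dense on $\Omega$ if and only if the following two conditions hold.
\begin{itemize}
\item[{\rm (1)}] The group $G$ is doubly transitive on $\Omega$.
\item[{\rm (2)}] We have $\fg+\fl_2(x)=\fl(x)$ for some $x\in\Omega$.
\end{itemize}
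\end{Thm}

\noindent\emph{\textbf{Proof}}.
Suppose that $G$ is dense on $\Omega$. Then (1) holds.
For a $2$-frame $\sigma$ based in $\Omega$, the orbit $G\sigma$ is open in $\Gamma\sigma$.
Comparing tangent spaces by Lemma \ref{lem.orbit}(i), we obtain (2).

Conversely, assume (1) and (2).
By transitivity, (2) holds at every point of $\Omega$.
By Theorem \ref{th.Frattini}(ii), the algebra $\fg$ is then dense in $\fl(x)$ for every $x\in\Omega$.
By (1) and Lemma \ref{lem.orbit}(i), it maps onto $T_xX\oplus T_yX$ for any two distinct points of $\Omega$.
So Proposition \ref{prop.points} applies to every finite subset of $\Omega$.
In particular, $\fg$ and $\fs$ have the same image in $T_\tau F_r^{[m]}$ whenever the base points of $\tau$ lie in $\Omega$.

Let $\Sigma$ and $\gamma$ be as in the definition.
Choose $r$, $m$ and $\sigma\in F_r^{[m]}$ such that the base points of $\sigma$ form the support of $\Sigma$, and such that the image of $\sigma$ contains $\Sigma$.
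Let $Y$ be the set of elements of $\Gamma\sigma$ whose base points all lie in $\Omega$.
It is open in $\Gamma\sigma$, hence smooth and irreducible.
It is $G$-stable and it contains both $\sigma$ and $\gamma\sigma$.
We have just seen that $\fg$ spans its tangent spaces.
By Lemma \ref{lem.orbit}(ii) there is $u\in G$ with $u\sigma=\gamma\sigma$, and then $u|_\Sigma=\gamma|_\Sigma$.
\hfill$\Box$

\subsection{Related questions}

Theorem \ref{th.criterion} only sees finite subschemes.
Under its assumptions, how far can $\fg$ be from $\fs$?
One would expect the answer to involve the valuations at infinity of $X$ which are preserved by $G$.
Over the complex numbers, the analogous question on uniform approximation belongs to Anders\'en--Lempert theory, and our argument says nothing about it.

\section{Two generators}
\label{s.two}

It remains to meet the two conditions of Theorem \ref{th.criterion}.
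We do so by putting one additive subgroup in general position with respect to another.

\subsection{General position}

The following lemma is essentially \cite[Theorem 1.15]{AFKKZ}.
We include the proof because we need it for several orbits at a time.

\begin{Lemma}
\label{lem.Kleiman}
Let $Y_1,\dots,Y_s$ be $\Gamma$-orbits in varieties of the form $F_r^{[m]}$.
For each $i$, let $A_i$ and $B_i$ be constructible subsets of $Y_i$ with $\dim A_i+\dim B_i<\dim Y_i$.
Then there is $g\in\Gamma$ such that $gA_i\cap B_i=\varnothing$ for all $i$.
\end{Lemma}

\noindent\emph{\textbf{Proof}}.
By Lemma \ref{lem.orbit}(i) and Noetherian induction, finitely many locally nilpotent derivations $\delta_1,\dots,\delta_a$ span the tangent space at every point of every $Y_i$.
For $t\in\bA^a$, put $\Phi_t=\exp(t_1\delta_1)\cdots\exp(t_a\delta_a)$.
For $y\in Y_i$, the map $t\mapsto\Phi_ty$ is submersive at $0$.
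So it is submersive outside a closed set $C_y\subset\bA^a$ of dimension at most $a-1$.

Choose an integer $b$ larger than all the $\dim Y_i$.
For $\mathbf t=(t^1,\dots,t^b)\in\bA^{ab}$, put $\Psi_{\mathbf t}=\Phi_{t^b}\cdots\Phi_{t^1}$.
Fix $y\in Y_i$, and write $y_0=y$ and $y_j=\Phi_{t^j}y_{j-1}$.
If the map $\mathbf t\mapsto\Psi_{\mathbf t}y$ is not submersive at $\mathbf t$, then $t^j\in C_{y_{j-1}}$ for every $j$.
These points $\mathbf t$ form a set of dimension at most $b(a-1)$.
When $y$ varies in $Y_i$, they sweep out a set of dimension at most $\dim Y_i+b(a-1)<ab$.

Hence there is a dense open subset $U$ of $\bA^{ab}$ on which all the maps $\mathbf t\mapsto\Psi_{\mathbf t}y$ are smooth.
The set of pairs $(\mathbf t,y)\in U\times A_i$ such that $\Psi_{\mathbf t}y\in B_i$ then has dimension at most
$$\dim A_i+(ab-\dim Y_i+\dim B_i)<ab.$$
So $g=\Psi_{\mathbf t}$ has the required property for a general $\mathbf t\in U$.
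\hfill$\Box$

\subsection{The main theorem}

\begin{Thm}
\label{th.main}
Let $c\geqslant2$ and let $H_1,\dots,H_c$ be additive subgroups of $\Gamma$, not necessarily distinct.
There exist $g_2,\dots,g_c\in\Gamma$ such that the group
$$G=\langle H_1,\ g_2H_2g_2^{-1},\ \dots,\ g_cH_cg_c^{-1}\rangle$$
has the following properties.
\begin{itemize}
\item[{\rm (i)}] The set $Z$ of fixed points of $G$ in $O$ has dimension at most $n-c$.
In particular, it is empty if $c>n$.
\item[{\rm (ii)}] The group $G$ is dense on $\Omega=O\setminus Z$.
In particular, $\Omega$ is an orbit of $G$, and the action on it is infinitely transitive.
\end{itemize}
\end{Thm}

\noindent\emph{\textbf{Proof}}.
Let $Z_i$ be the set of fixed points of $H_i$ in $O$, so that $\dim Z_i\leqslant n-1$.
Let $\partial$ be a derivation generating $H_2$.

\medskip

First step: reading $2$-jets in frames.

\smallskip

\noindent
A change of coordinates which is the identity modulo terms of degree $\geqslant4$ acts trivially on $2$-jets of vector fields.
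So a $3$-frame at $x$ identifies $\fw(x)/\fw_2(x)$ with the fixed vector space $W_{-1}\oplus W_0\oplus W_1$.
Reading the $2$-jets of a field $\xi\in\Vect(X)$ in a pair of frames, we obtain a morphism
$$\ev_\xi:F_3^{[2]}\longrightarrow(W_{-1}\oplus W_0\oplus W_1)^2.$$
It is linear in $\xi$, and for $\gamma\in\Gamma$ it satisfies
\begin{equation}
\label{eq.ev}
\ev_{\gamma_*\xi}(\gamma\sigma)=\ev_\xi(\sigma).
\end{equation}

Fix a $\Gamma$-orbit $Y$ in $F_3^{[2]}$ and put $d=\dim Y$.
By Theorem \ref{th.AFKKZ}, every pair of distinct points of $O$ is the pair of base points of some $\sigma\in Y$.
By \eqref{eq.ev}, the vector space
$$V=\{\ev_\xi(\sigma):\xi\in\fs\}$$
does not depend on $\sigma\in Y$. We put $e=\dim V$.
By \eqref{eq.ev} again, the span of $\ev_\partial(Y)$ is the set of the $\ev_\xi(\sigma)$, where $\sigma$ is fixed and $\xi$ runs over the span of the conjugates of $\partial$.
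So Corollary \ref{cor.s}(ii) shows that $\ev_\partial(Y)$ spans $V$.

\medskip

Second step: the sets to be separated.

\smallskip

\noindent
Put $N=d+e$. Let $Y^{[N]}$ be the open subset of $Y^N$ on which the $2N$ base points are distinct.
It is smooth and irreducible, of dimension $Nd$.
By Corollary \ref{cor.s}(i), the algebra $\fs$ spans all its tangent spaces.
So it is a $\Gamma$-orbit in $F_3^{[2N]}$, by Lemma \ref{lem.orbit}(ii).

Let $B\subset Y^{[N]}$ be the closed set of the $(\sigma_1,\dots,\sigma_N)$ such that the vectors $\ev_\partial(\sigma_j)$ do not span $V$.
For each hyperplane of $V$, its preimage under $\ev_\partial$ is a proper closed subset of the irreducible variety $Y$.
The hyperplanes form a family of dimension $e-1$. Therefore
$$\dim B\leqslant N(d-1)+e-1=Nd-d-1.$$

Choose a set $T$ of $3N$ elements of $H_1$.
For each $N$-tuple $J=(h_1,\dots,h_N)$ of distinct elements of $T$, put
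$$A_J=\{(h_1\sigma,\dots,h_N\sigma):\sigma\in Y\}\cap Y^{[N]}.$$
Then $\dim A_J\leqslant d$, so that $\dim A_J+\dim B<\dim Y^{[N]}$.

Next, consider the orbit $F_0^{[n+1]}$, of dimension $n(n+1)$.
For $i\geqslant2$, choose distinct elements $h'_0,\dots,h'_n$ of $H_i$ and put
$$A'_i=\{(h'_0y,\dots,h'_ny):y\in O\setminus Z_i\},\qquad B'=Z_1^{n+1}\cap F_0^{[n+1]}.$$
The set $A'_i$ lies in $F_0^{[n+1]}$, because $H_i$ acts freely outside $Z_i$.
We have $\dim A'_i+\dim B'\leqslant n+(n+1)(n-1)<n(n+1)$.

\medskip

Third step: choice of the conjugating elements.

\smallskip

\noindent
Put $g_1=1$, and suppose that $g_1,\dots,g_{i-1}$ have been chosen.
Let $P_i$ be a finite subset of $O$ containing a point of each irreducible component of $g_1Z_1\cap\dots\cap g_{i-1}Z_{i-1}$.
By Lemma \ref{lem.Kleiman}, we can choose $g_i\in\Gamma$ such that
\begin{itemize}
\item[$(\alpha)$] $g_iZ_i\cap P_i=\varnothing$;
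\item[$(\beta)$] $g_iA'_i\cap B'=\varnothing$;
\item[$(\gamma)$] when $i=2$, moreover $g_2B\cap A_J=\varnothing$ for every $J$.
\end{itemize}
By $(\alpha)$, each new set $g_iZ_i$ lowers the dimension of the intersection by at least $1$.
Since $Z=\bigcap_ig_iZ_i$, this proves (i).
Condition $(\beta)$ says that no non-trivial orbit of $g_iH_ig_i^{-1}$ in $O$ is contained in $Z_1$.

\medskip

Fourth step: the Lie algebra $\fg$ of $G$ has the same $2$-jets as $\fs$ at any two distinct points $x,y$ of $\Omega$.

\smallskip

\noindent
We mean by this that $\fg$ and $\fs$ have the same image in $\fw(x)/\fw_2(x)\oplus\fw(y)/\fw_2(y)$.

Suppose first that $x$ and $y$ lie outside $Z_1$, and pick $\sigma\in Y$ with base points $x$ and $y$.
The group $H_1$ acts freely on the orbits of $x$ and of $y$.
So, given $h\in T$, there are at most two other elements $h'\in T$ such that $\{hx,hy\}$ meets $\{h'x,h'y\}$.
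As $T$ has $3N$ elements, we can choose $h_1,\dots,h_N\in T$ successively so that the $2N$ points $h_jx$, $h_jy$ are distinct.
Then $(h_1\sigma,\dots,h_N\sigma)$ belongs to some $A_J$.
By $(\gamma)$, its image under $g_2^{-1}$ lies outside $B$.
In view of \eqref{eq.ev}, this means that the vectors
$$\ev_\partial(g_2^{-1}h_j\sigma)=\ev_{\xi_j}(\sigma),\qquad\text{where }\xi_j=(h_j^{-1}g_2)_*\partial,$$
span $V$.
The fields $\xi_j$ are $H_1$-conjugates of the generator $(g_2)_*\partial$, so they belong to $\fg$.
This proves the claim for such pairs.

The claim is invariant under $G$, so it remains to move an arbitrary pair of points of $\Omega$ outside $Z_1$.
If $x\in\Omega\cap Z_1$, then $x$ is not fixed by $g_iH_ig_i^{-1}$ for some $i\geqslant2$.
By $(\beta)$, all but finitely many elements of this subgroup move $x$ outside $Z_1$.
So we may assume that $x\notin Z_1$.
If now $y\in Z_1$, the same argument provides an additive subgroup of $G$ in which all but finitely many elements move $y$ outside $Z_1$.
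All but finitely many of them also keep $x$ outside $Z_1$.

\medskip

Conclusion: the fourth step gives condition (2) of Theorem \ref{th.criterion}.
Together with Corollary \ref{cor.s}(i), it also shows that $\fg$ spans every tangent space of the variety of pairs of distinct points of $\Omega$.
So condition (1) holds by Lemma \ref{lem.orbit}(ii), and $G$ is dense on $\Omega$.
\hfill$\Box$

\medskip

Theorem 1 is the case where all the $H_i$ are equal to $H$, and $c=2$ or $c=n+1$.

\begin{Cor}
\label{cor.free}
Suppose that an additive subgroup $H$ has no fixed point in $O$.
Then $H$ and one of its conjugates generate a group which is dense on the whole of $O$.
\end{Cor}

\noindent\emph{\textbf{Proof}}.
Apply Theorem \ref{th.main} with $c=2$ and $H_1=H_2=H$; the set $Z$ is empty.
\hfill$\Box$

\begin{Ex}
For $X=\bA^n$ with $n\geqslant2$, we can take for $H$ the translations along a line.
So two conjugate groups of translations generate a group acting infinitely transitively on all of $\bA^n$.
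\end{Ex}

\begin{Ex}
Let $X$ be a non-degenerate normal affine toric variety of dimension $n\geqslant 2$.
Then $O$ is the smooth locus of $X$ \cite{AKZ12}.
Hence $n+1$ additive subgroups suffice for infinite transitivity on the smooth locus, with no assumption on the singularities in codimension $2$.
\end{Ex}

\subsection{Related questions}

Our conjugating elements come from a dimension count and are not explicit.
For a given pair of derivations, Theorem \ref{th.criterion} reduces density to a computation with pairs of points and $2$-jets.
It would be good to have generators of small degree in the standard families of flexible varieties.

Two subgroups are optimal when the open orbit is allowed to be smaller than $O$.
If we insist on the whole of $O$, the least number of subgroups lies between $2$ and $n+1$, and we do not know whether the upper bound is ever attained.

\end{document}
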